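\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1}\ }
\newcommand{\pf}{\noindent\textbf{Proof}\ }
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\title{A Determinant Formula for Matchings of a Fixed Size in Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the number of matchings of each size in an arbitrary regular graph, with a precision finer than the gap between the extremal upper and lower bounds. For a $d$-regular graph on $N$ vertices, the number of matchings covering an $\alpha$-fraction of the vertices is an explicit function of $N$, $d$ and $\alpha$ divided by the square root of a determinant. The error is a factor $e^{o(N/d)}$ once the size and $(1-\alpha)d$ tend to infinity. For bipartite graphs the formula holds for every size, including perfect matchings, up to a factor $e^{O(N/d)}$. No expansion, girth or density is assumed. We obtain a similar formula for the permanent of any doubly stochastic matrix with small entries. These results are derived from an estimate for the entropy of a random matching with prescribed edge probabilities.
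\end{abstract}

\section{Introduction}

How many matchings of a given size does a $d$-regular graph on $N$ vertices have? For large $d$, the leading terms in the logarithm of this number do not depend on the graph. The graph enters at a smaller scale, roughly $N/d$, and much work has gone into the largest and smallest values possible at that scale. In this paper we find the value for every graph, and show that it is governed by the spectrum. (Graphs are simple, logarithms are natural, and all implied constants are absolute.)

Write $m_\ell(G)$ for the number of matchings of $G$ with $\ell$ edges. For perfect matchings the extremes are described by Schrijver \cite{Sch} and Br\'egman \cite{Bre}.

\begin{theorem}[Schrijver, Br\'egman]\label{thm-known}
If $G$ is a $d$-regular bipartite graph on $N$ vertices, then
\[
\left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^{N/2}\le m_{N/2}(G)\le (d!)^{N/2d}.
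\]
\end{theorem}

The two bounds exceed $(d/e)^{N/2}$ by factors $e^{\Theta(N/d)}$ and $e^{\Theta(N\log d/d)}$ respectively. For other sizes put $\alpha=2\ell/N$ and
\[
h_d(\alpha)=\alpha\log d+2H(\alpha)+\alpha\log(\alpha/e),
\]
where $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. The Upper Matching Conjecture of Friedland, Krop and Markstr\"om \cite{FKM} says that disjoint copies of $K_{d,d}$ maximize $m_\ell$ when $2d\mid N$. Carroll, Galvin and Tetali \cite{CGT} showed that for this graph $\log m_\ell$ is at least about $\frac N2h_d(\alpha)$, and that no regular graph exceeds this by more than $O(N)$. Ilinca and Kahn \cite{IK} reduced the excess to $O(N\log d/d)$. Davies, Jenssen, Perkins and Roberts \cite{DJPR} proved the conjecture up to a factor $2\sqrt N$, and the first three of them \cite{DJP} proved it for $N$ large in terms of $d$. In the other direction, Csikv\'ari \cite{CsiLMC} proved the Lower Matching Conjecture, which extends Schrijver's bound to every size.

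These results do not say where a given graph lies between the extremes. Our main theorem does.

\begin{theorem}\label{thm-main}
Let $G$ be a $d$-regular graph on $N$ vertices, $d\ge2$, with adjacency matrix $A$. Let $1\le\ell\le N/2$, $\alpha=2\ell/N$ and $\beta=\alpha(1-1/d)$. If $G$ is bipartite, or if $\alpha\le1-4/d$, then
\begin{align*}
\log m_\ell(G)={}&\frac N2h_d(\alpha)-\frac12\log\det\Big(I+\frac\beta dA\Big)-\frac12\log\Big(1+\pi N\alpha\,\frac{1-\alpha}{1+\alpha}\Big)\\
&+O\left(\frac{N/d}{(1+(1-\alpha)d)^{1/5}}+\frac1{\sqrt\ell}\right).
\end{align*}
As an upper bound, this holds for all $G$ and $\ell$.
\end{theorem}

The restriction on $\alpha$ is necessary apart from the constant $4$, since for even $d$ a union of copies of $K_{d+1}$ has no matching with $\alpha>1-1/(d+1)$. At $\alpha=1$ the error really has order $N/d$ for unions of copies of $K_{d,d}$. The theorem gives an asymptotic formula for $m_\ell(G)$ itself when $\alpha\in(0,1)$ is fixed and $d/N^{5/6}\to\infty$. It also does so when $d=\Omega(N)$ and both $\ell$ and $N/2-\ell$ tend to infinity.

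The determinant explains which graphs are extremal. Let $s_1,\dots,s_N$ be the eigenvalues of $A/d$, and let $\nu_G=\frac dN\sum_js_j^2\delta_{s_j}$. This is a probability measure on $[-1,1]$, and its mean is a positive multiple of the number of triangles of $G$. Since $\sum_js_j=0$,
\[
-\frac12\log\det\Big(I+\frac\beta dA\Big)=\frac N{2d}\int\varphi\,d\nu_G,\qquad \varphi(s)=\int_0^\beta\frac{t\,dt}{1+ts},
\]
and $\varphi$ is decreasing and strictly convex. Fix $\alpha\in(0,1)$ and let $d\to\infty$. Up to a factor $e^{o(N/d)}$, the count is then largest exactly when $\nu_G\to\frac12(\delta_{-1}+\delta_1)$, as for $K_{d,d}$, and smallest exactly when $\nu_G\to\delta_1$, as for $K_{d+1}$. Among triangle-free graphs, Csikv\'ari's value $\frac N2h_d(\alpha)+(\alpha^2+o(1))\frac N{4d}$ for the logarithm is the least possible, apart from the term of order $\log N$. It is attained exactly when $\nu_G\to\delta_0$, that is, when $G$ has $o(Nd^3)$ four-cycles.

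\medskip

For perfect matchings the closest earlier result is a formula of McCullagh \cite{McC} (see also \cite[Section 3]{DW}). If an $n\times n$ doubly stochastic matrix $B$ has entries $O(1/n)$, and its singular values $1=\sigma_1\ge\sigma_2\ge\cdots$ have $\sigma_2$ bounded away from $1$, then $\per B\sim n!\,n^{-n}\prod_{j\ge2}(1-\sigma_j^2)^{-1/2}$. We show that a regularized form of this product controls the permanent with no spectral gap and at every density.

\begin{theorem}\label{thm-per}
Let $d\ge2$, and let $B$ be an $n\times n$ doubly stochastic matrix with entries at most $1/d$. Then
\[
\per B=e^{-n+O(n/d)}\det\big(I-(1-1/d)^2BB^T\big)^{-1/2}.
\]
In particular, if $G$ is a $d$-regular bipartite graph on $N$ vertices with $f(G)$ rooted spanning forests, then
\[
m_{N/2}(G)\sqrt{f(G)}=(d^2/e)^{N/2}\,e^{O(N/d)}.
\]
\end{theorem}

So the factor $e^{\Theta(N\log d/d)}$ left open by Theorem \ref{thm-known} is accounted for by a determinant. In a dense regular bipartite graph, the number of perfect matchings is determined by the spectrum up to a constant factor.

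Minc \cite{Minc} asked for the maximum number of perfect matchings when $d$ does not divide $N/2$, so that Br\'egman's bound is not attained (see Wanless \cite{Wan} for lower bounds). We obtain its order of magnitude in the dense case.

\begin{corollary}\label{cor-minc}
Let $n=qd+r$, where $q\ge1$, $d\ge2$ and $0\le r<d$. The maximum number of perfect matchings in a $d$-regular bipartite graph on $2n$ vertices is
\[
(d/e)^n\,d^{q/2}\sqrt{d/(d-r)}\;e^{O(q)}.
\]
\end{corollary}

Our results are estimates, and they do not decide the Upper Matching Conjecture for small graphs. We have not tried to optimize the exponent $1/5$.

The proofs study the largest entropy of a random matching with given edge probabilities. The gradient of the correction to its leading term can be expressed through variances, and these variances can be recovered from the entropy itself. A rough estimate therefore improves itself. Distributions with prescribed edge probabilities were used by Kahn and Kayll \cite{KK}, and the comparison with the entropy of a fractional matching is in the spirit of Cuckler and Kahn \cite{CK}. The idea of differentiating the gap to a lower bound, and reading off its sign from the correlation of adjacent monomers, is taken from Csikv\'ari \cite{CsiVT}. Lemmas \ref{lem-couple} and \ref{lem-tilt} are standard consequences of arguments of Heilmann and Lieb \cite{HL} and van den Berg \cite{vdB}.

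\section{Estimating the Entropy}

In this section $G=(V,E)$ is any graph on $N$ vertices, and $d$ is a positive real number. We extend each $x\in\mathbb R^E$ to $V$ by setting $x_u=1-\sum_{e\ni u}x_e$. The index $i$ always runs over $E\cup V$, while gradients are taken in $\mathbb R^E$. Let $X$ be the symmetric $V\times V$ matrix with entries $x_{uv}$ on edges and zeros elsewhere, and define $Y$ from $y$ in the same way. If $b_u$ is the coordinate vector of $u$ and $b_{uv}=b_u+b_v$, then
\begin{equation}\label{eq-rankone}
I+X=\sum_ix_ib_ib_i^T.
\end{equation}
Put
\[
\cX(d,p)=\{x:\ 0<x_e\le1/d\text{ for }e\in E,\ \ x_u\ge p\text{ for }u\in V\}.
\]
For $x\in\cX(d,p)$ we have $\|Xb_u\|_2^2\le1/d$ and $I+X\succeq\operatorname{diag}(x_u)\succeq pI$.

By Edmonds' theorem \cite{Edm}, the matching polytope is defined by $x_i\ge0$ and by $\sum_{e\subseteq U}x_e\le(|U|-1)/2$ for odd sets $U$ with $|U|\ge3$. In a bipartite graph the first conditions suffice. Let $\cP$ be the interior of this polytope. If $dp\ge4$ then $\cX(d,p)\subseteq\cP$: bound the sum by $\binom{|U|}2/d$ when $|U|<d$, and by $(1-p)|U|/2$ otherwise.

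For $x$ in the polytope, let $S(x)$ be the largest entropy of a random matching that contains each edge $e$ with probability $x_e$. Define
\[
F(x)=-\sum_ix_i\log x_i-\sum_ex_e,\qquad\Gamma=S-F,\qquad\Lambda(x)=-\tfrac12\log\det(I+X).
\]
The goal of this section is the following estimate.

\begin{theorem}\label{thm-entropy}
If $x\in\cX(d,p)$ and $dp\ge4$, then $\Gamma(x)=\Lambda(x)+O\big(\frac Nd(dp)^{-1/5}\big)$.
\end{theorem}

We use the basic facts about exponential families \cite[Chapter 3]{WJ}. The function $S$ is concave and upper semicontinuous, and it is smooth on $\cP$. For $x\in\cP$ the maximum is attained by a distribution $\mu_x(M)\propto\prod_{e\in M}\lambda_e$ with all $\lambda_e>0$, and $\partial S/\partial x_e=-\log\lambda_e$. Conversely, every choice of positive weights $\lambda_e$ arises in this way.

Fix $x\in\cP$, and let $\chi_u$ indicate that $u$ is unmatched. For an induced subgraph $J$, let $\mu^J$ be the distribution on matchings of $J$ given by the same weights. Let $\rho^J_z$ be the probability under $\mu^J$ that $z$ is unmatched, with $\rho_z^J=0$ if $z\notin J$. Conditioning $\mu^J$ on $\chi_u=1$ gives $\mu^{J-u}$. For an edge $uv$, define $g_{uv}$ by $\E\chi_u\chi_v=x_ux_v(1+g_{uv})$. Since $x_{uv}=\lambda_{uv}\E\chi_u\chi_v$ and $\partial F/\partial x_{uv}=\log(x_ux_v/x_{uv})$, we have
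\begin{equation}\label{eq-grad}
\frac{\partial\Gamma}{\partial x_{uv}}=\log(1+g_{uv}).
\end{equation}

\begin{lemma}\label{lem-couple}
The distributions $\mu^J$ and $\mu^{J-u}$ can be coupled so that $\chi_z$ differs for at most one vertex $z\ne u$, and for none when $u$ is unmatched in the first matching. Consequently
\[
\sum_z|\rho_z^{J-u}-\rho_z^J|\le1\qquad\text{and}\qquad\Var(f\cdot\chi)\le2\sum_ux_uf_u^2\quad(f\in\mathbb R^V).
\]
If $G$ is bipartite, then $g_{uv}\ge0$ on every edge.
\end{lemma}

\pf Sample the two matchings independently. The component of $u$ in their symmetric difference is a path $P$ starting at $u$, and it is trivial if $u$ is unmatched in the first matching. Given $P$, the rest of each matching has distribution $\mu^{J-V(P)}$, so we may take the two remainders to be equal. Only the far end of $P$ then changes status.

In the first sum, the term $z=u$ is $\rho^J_u$ and the others total at most $1-\rho^J_u$. It follows that $\sum_z|\operatorname{Cov}(\chi_u,\chi_z)|\le2x_u$, which gives the variance bound. In a bipartite graph, a path from $u$ to a neighbor $v$ has odd length, so $v$ can only change from matched to unmatched. \qed

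\begin{lemma}\label{lem-tilt}
Let $\|f\|_\infty\le1$ and $|s|\le1/8$, and let $x^s$ be the vector of edge probabilities of the distribution proportional to $e^{sf\cdot\chi}\mu_x$. Then $x_i/2\le x_i^s\le2x_i$ for all $i$, and
\[
\log\E\, e^{s\sum_uf_u(\chi_u-x_u)}=\tfrac12s^2\Var(f\cdot\chi)+O\Big(|s|^3\sum_ux_u|f_u|\Big).
\]
\end{lemma}

\pf Let $Z_J(s)$ be the partition function of $J$ when each unmatched vertex $z$ has weight $e^{sf_z}$, and put $r^J_u=Z_{J-u}/Z_J$. Then
\[
1/r_u^J=e^{sf_u}+\sum_z\lambda_{uz}r_z^{J-u}.
\]
By induction, $r_u^J$ is analytic with positive real part in the strip $|\operatorname{Im}s|<\pi/2$. Carath\'eodory's coefficient inequality, applied on unit discs, gives $|r'|\le2r$ and $|r''|\le4r$ at real points.

Now $x^s_u=e^{sf_u}r_u^G$ and $x^s_{uv}=\lambda_{uv}r_u^Gr_v^{G-u}$. Hence $|(\log x_i^s)'|\le4$ and $|(x_u^s)''|\le9x_u^s$. The first bound gives the first assertion. The second gives the expansion, because the left side has derivative $\sum_uf_u(x_u^s-x_u)$. \qed

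We will compare two quadratic forms on $\mathbb R^V$:
\[
Q(h)=\sum_v\frac{h_v^2}{x_v}-\Var\Big(\sum_v\frac{h_v}{x_v}\chi_v\Big),\qquad Q_0(h)=h^T(I+X)^{-1}h.
\]
For $x\in\cX(d,p)$, both are at most $\|h\|_2^2/p$ in absolute value. Since $\tr X=0$,
\begin{equation}\label{eq-radial}
x\cdot\nabla\Lambda(x)=\tfrac12\tr X^2(I+X)^{-1}=\tfrac12\sum_uQ_0(Xb_u).
\end{equation}
The next lemma is the corresponding statement for $\Gamma$.

\begin{lemma}\label{lem-local}
If $x\in\cX(d,p)$ and $\eta=1/(dp)\le1/4$, then
\[
x\cdot\nabla\Gamma(x)=\tfrac12\sum_uQ(Xb_u)+O(N\eta^{3/2}).
\]
\end{lemma}

\pf For an edge $uz$ put
\[
c_{uz}=x_u\lambda_{uz}=\frac{x_{uz}}{\rho_z^{G-u}}=\frac{x_{uz}}{x_z(1+g_{uz})}.
\]
Apply the recursion $1/\rho_u^J=1+\sum_z\lambda_{uz}\rho_z^{J-u}$ with $J=G$ and with $J=G-v$, where $uv\in E$, and multiply by $x_u$. For every $x\in\cP$ this gives
\begin{equation}\label{eq-cavity}
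1=x_u+\sum_zc_{uz}\rho_z^{G-u},\qquad\frac1{1+g_{uv}}=x_u+\sum_zc_{uz}\rho_z^{G-u-v}.
\end{equation}
Subtracting,
\begin{equation}\label{eq-diff}
\frac{g_{uv}}{1+g_{uv}}=\sum_zc_{uz}\big(\rho_z^{G-u}-\rho_z^{G-u-v}\big).
\end{equation}
Let $\omega=\max_e1/(1+g_e)$. Then $c_{uz}\le\omega\eta$, so by Lemma \ref{lem-couple} the right side of (\ref{eq-diff}) is at most $\omega\eta$ in absolute value. Thus $\omega\le1+\omega\eta$. It follows that $\omega\le4/3$ and that $|g_e|\le2\eta$ for every edge.

Fix $u$ and let $U=\sum_zc_{uz}\chi_z$. Multiply (\ref{eq-diff}) by $x_{uv}=c_{uv}\rho_v^{G-u}$ and sum over $v$ to get
\[
\sum_vx_{uv}\frac{g_{uv}}{1+g_{uv}}=\sum_vc_{uv}x_{uv}-\Var_{\mu^{G-u}}U.
\]
The left side is $\sum_vx_{uv}\log(1+g_{uv})+O(\eta^2)$. The first term on the right is $\sum_vx_{uv}^2/x_v+O(\eta^2)$.

It remains to treat the variance, using Lemma \ref{lem-couple}. The standard deviations of $U$ under $\mu^{G-u}$ and under $\mu_x$ differ by at most $\max_zc_{uz}=O(\eta)$. Under $\mu_x$, replacing $c_{uz}$ by $x_{uz}/x_z$ changes the standard deviation by $O(\eta^{3/2})$, and the resulting standard deviation is at most $\sqrt{2\eta}$. Therefore
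\[
\sum_vx_{uv}\log(1+g_{uv})=Q(Xb_u)+O(\eta^{3/2}).
\]
Sum over $u$ and use (\ref{eq-grad}). \qed

We now show that $Q$ is close to $Q_0$ whenever $\Gamma$ varies little on the set
\[
\cN(x)=\{y:\ x_i/2\le y_i\le2x_i\text{ for all }i\in E\cup V\}.
\]
Write $D(y\|x)=\sum_i\big(y_i\log(y_i/x_i)-y_i+x_i\big)$. On $\cN(x)$ this lies between $\frac14\sum_i(y_i-x_i)^2/x_i$ and $\sum_i(y_i-x_i)^2/x_i$.

\begin{lemma}\label{lem-variance}
Let $x\in\cX(d,p)$ with $\eta=1/(dp)\le1/16$, and let $0<\theta\le1$. Suppose that $|\Gamma(y)-\Gamma(x)|\le\theta Np$ for all $y\in\cN(x)$. Then
\[
\sum_u(Q-Q_0)(Xb_u)=O(N\eta\,\theta^{1/5}).
\]
\end{lemma}

\pf Note that $\cN(x)\subseteq\cX(d/2,p/2)\subseteq\cP$. We first prove that
\begin{equation}\label{eq-bounded}
(Q-Q_0)(h)=O(\theta^{1/4}Np)\qquad\text{whenever }\|h\|_\infty\le p.
\end{equation}
Put $f_u=h_u/x_u$, so that $\|f\|_\infty\le1$ and $\sum_ux_u|f_u|\le Np$. Let $\phi=(I+X)^{-1}h$. The equation $\phi_u=x_uf_u-\sum_vx_{uv}\phi_v$, taken at a vertex where $|\phi_u|$ is largest, shows that $\|\phi\|_\infty\le1$. Define
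\[
\psi_u=f_u-\phi_u,\qquad\psi_{uv}=-\phi_u-\phi_v .
\]
Then $|\psi_i|\le2$ and $x_u\psi_u+\sum_{e\ni u}x_e\psi_e=0$. The latter identity means that $y_i=x_i(1+s\psi_i)$ is consistent with our rule for extending $y$ to $V$. Also, for every $y$,
\begin{equation}\label{eq-psi}
\sum_uf_u(y_u-x_u)=\sum_i\psi_i(y_i-x_i).
\end{equation}
Taking $y_i=x_i(1+\psi_i)$ here gives
\[
\sigma_0^2:=\sum_ix_i\psi_i^2=\sum_ux_uf_u^2-Q_0(h)\le Np.
\]
With $\sigma^2=\Var(f\cdot\chi)$ we therefore have $(Q-Q_0)(h)=\sigma_0^2-\sigma^2$.

Let $\Psi(s)$ be the left side of the expansion in Lemma \ref{lem-tilt}, so that $\Psi(s)=\frac12s^2\sigma^2+O(|s|^3Np)$. The relative entropy of $\mu_y$ with respect to $\mu_x$ is
\begin{align*}
B(y)&=S(x)+\nabla S(x)\cdot(y-x)-S(y)\\
&=D(y\|x)+\nabla\Gamma(x)\cdot(y-x)-\big(\Gamma(y)-\Gamma(x)\big).
\end{align*}
The Gibbs variational principle and (\ref{eq-psi}) give
\begin{equation}\label{eq-gibbs}
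\Psi(s)\ge s\sum_i\psi_i(y_i-x_i)-B(y),\qquad\text{with equality for }y=x^s.
\end{equation}

Set $s=\theta^{1/4}/8$. For a lower bound on $\sigma^2$, apply (\ref{eq-gibbs}) at $\pm s$ with $y^\pm_i=x_i(1\pm s\psi_i)$, and add the two inequalities. Both points lie in $\cN(x)$, the terms containing $\nabla\Gamma$ cancel, and $D(y^\pm\|x)=\frac12s^2\sigma_0^2(1+O(s))$. Hence
\[
s^2\sigma^2\ge s^2\sigma_0^2-O(s^3+\theta)Np.
\]

For an upper bound take $y=x^s$, which lies in $\cN(x)$ by Lemma \ref{lem-tilt}. The point $y'=x+s(y-x)$ also lies in $\cN(x)$, and $D(y'\|x)\le4s^2D(y\|x)$. So $B(y')\ge0$ implies that
\[
\nabla\Gamma(x)\cdot(y-x)\ge-4sD(y\|x)-\theta Np/s,
\]
and hence $B(y)\ge(1-4s)D(y\|x)-2\theta Np/s$. Put $t_i=s\psi_i/(1-4s)$. Since
\[
t_i(y_i-x_i)-\big(y_i\log(y_i/x_i)-y_i+x_i\big)\le x_i(e^{t_i}-1-t_i),
\]
the equality in (\ref{eq-gibbs}) yields
\[
\Psi(s)\le(1-4s)\sum_ix_i(e^{t_i}-1-t_i)+\frac{2\theta Np}s=\tfrac12s^2\sigma_0^2+O\Big(s^3+\frac\theta s\Big)Np.
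\]
Together these bounds give $|\sigma^2-\sigma_0^2|=O(s+\theta/s^3)Np$, which is (\ref{eq-bounded}).

Finally, let $h=X\varepsilon$, where $\varepsilon$ is a uniformly random vector of signs. The sum in the lemma equals $\E(Q-Q_0)(h)$. Put $R^2=\log(e/\theta)$, and let $\bar h$ be $h$ with its coordinates truncated to $[-R/\sqrt d,R/\sqrt d]$. We have $\E\|h\|_2^2\le N/d$. Hoeffding's inequality $\Pr(|h_v|>t/\sqrt d)\le2e^{-t^2/2}$ gives $\E\|h-\bar h\|_2^2\le4(N/d)e^{-R^2/2}$. The form $Q-Q_0$ has norm at most $2/p$, so by Cauchy--Schwarz, replacing $h$ by $\bar h$ changes the expectation by $O(N\eta\,\theta^{1/4})$. By (\ref{eq-bounded}) and homogeneity, $(Q-Q_0)(\bar h)=O(N\eta R^2\theta^{1/4})$. The lemma follows. \qed

The last ingredient is that the determinant varies slowly.

\begin{lemma}\label{lem-det}
Let $x,y\in\cX(d,p)$ with $p>0$, let $\epsilon\ge0$, and put $\delta_i=(|x_i-y_i|-\epsilon\min\{x_i,y_i\})_+$. Then
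\[
|\Lambda(y)-\Lambda(x)|\le\frac{\epsilon N}d+\frac3{dp}\sum_i\delta_i.
\]
\end{lemma}

\pf Let $T=Y^2(I+Y)^{-1}$, so that $(I+Y)^{-1}=I-Y+T$. By the concavity of $\log\det$ and by (\ref{eq-rankone}),
\begin{align*}
2\big(\Lambda(y)-\Lambda(x)\big)&\le\tr(I+Y)^{-1}(X-Y)\\
&=2\sum_ey_e(y_e-x_e)+\sum_i(x_i-y_i)\,b_i^TTb_i.
\end{align*}
Here $|x_i-y_i|\le\epsilon y_i+\delta_i$ and $0\le b_i^TTb_i\le\|Yb_i\|_2^2/p\le4/(dp)$. Moreover
\[
\sum_iy_i\,b_i^TTb_i=\tr Y^2=2\sum_ey_e^2\le N/d.
\]
This gives one of the two inequalities, and the other follows by symmetry. \qed

\proofof{Theorem \ref{thm-entropy}}
Keep $G$ fixed and define
\[
\cE(d)=\frac dN\sup\{|\Gamma(x)-\Lambda(x)|:\ x\in\cX(d,4/d)\}.
\]
We set $\cE(d)=0$ if this set is empty, as it is for $d<4$. Suppose that $\cE(d/2)$ is finite, and put $W=1+\cE(d/2)$.

Let $x\in\cX(d,p)$ with $dp\ge4$. For $0<t\le1$ we have $tx\in\cX(d/t,p_t)$, where $p_t=\max\{p,1-t\}$. We claim that
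\begin{equation}\label{eq-ode}
\Big|\frac{d}{dt}(\Gamma-\Lambda)(tx)\Big|=O\left(\frac N{dp_t}\min\Big\{1,\Big(\frac W{dp_t}\Big)^{1/5}\Big\}\right).
\end{equation}
Apply (\ref{eq-radial}) and Lemma \ref{lem-local} at the point $tx$, with $\eta=t/(dp_t)$. Since $|Q|$ and $|Q_0|$ are at most $\eta$ on each vector $tXb_u$, the derivative is always $O(N/(dp_t))$. This proves the claim when $dp_t<16W$.

Otherwise $\cN(tx)\subseteq\cX(d/2,8/d)$. The definition of $\cE(d/2)$, together with Lemma \ref{lem-det} for $\epsilon=1$ (where every $\delta_i$ vanishes), shows that
\[
|\Gamma(y)-\Gamma(tx)|\le4WN/d\qquad\text{for }y\in\cN(tx).
\]
So Lemma \ref{lem-variance} applies with $\theta=4W/(dp_t)$, and (\ref{eq-ode}) follows.

Both $\Gamma(tx)$ and $\Lambda(tx)$ tend to $0$ with $t$. Integrating (\ref{eq-ode}) gives
\[
\cE(d)\le C\big(1+\log(1+\cE(d/2))\big)
\]
for an absolute constant $C$. Choose $C'$ with $C(1+\log(1+C'))\le C'$. By induction on $\lfloor\log_2d\rfloor$, we have $\cE(d)\le C'$ for all $d$. Thus $W=O(1)$, and integrating (\ref{eq-ode}) once more gives the error $O(\frac Nd(dp)^{-1/5})$. \qed

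\section{Counting Matchings}

We pass from entropy to counting through the partition function
\[
Z(x)=\sum_M\ \prod_{e\in M}x_e\prod_{u\text{ unmatched}}x_u,
\]
where $M$ runs over the matchings of $G$. Put $\Gamma^*(x)=\log Z(x)+\sum_ex_e$. The following lemma again allows any graph and any real $d\ge2$.

\begin{lemma}\label{lem-Z}
Let $d\ge2$, $p\ge0$ and $x\in\cX(d,p)$. Put $\widetilde\Lambda=\Lambda((1-1/d)x)$ and $\mathcal R=\frac Nd(1+dp)^{-1/5}$. Then
\[
\Gamma^*(x)\le\widetilde\Lambda+O(\mathcal R).
\]
If $G$ is bipartite or $dp\ge4$, then also $\Gamma^*(x)\ge\Gamma(x)\ge\widetilde\Lambda-O(\mathcal R)$.
\end{lemma}

\pf By (\ref{eq-radial}), for $0<s<1$ we have
\begin{equation}\label{eq-slope}
0\le\frac d{ds}\Lambda(sx)\le\frac N{2d\max\{p,1-s\}}.
\end{equation}
In particular $\Lambda(x)=\widetilde\Lambda+O(\mathcal R)$ when $dp\ge4$. The Gibbs variational principle says that
\[
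\Gamma^*(x)=\max_y\Phi(y),\qquad\Phi(y)=\Gamma(y)-D(y\|x),
\]
the maximum being over the matching polytope. The function $\Phi$ differs from $S$ by an affine function, so it is concave. Taking $y=x$ gives $\Gamma^*(x)\ge\Gamma(x)$ for $x$ in the polytope. With Theorem \ref{thm-entropy}, this proves the lower bound for $dp\ge4$.

Put $\kappa=e^9$, and suppose first that $dp\ge100\kappa$. Let $y^*$ maximize $\Phi$, and let $y=(x+y^*)/2$. Then $y\in\cP$, $y_u\ge p/2$ for all $u$, and $\Gamma^*(x)\le2\Phi(y)-\Gamma(x)$. It therefore suffices to show that
\begin{equation}\label{eq-mid}
\Phi(y)\le\Lambda(x)+O(\mathcal R).
\end{equation}
The entries of $y$ may be large, so we truncate them. Put $y'_e=\min\{y_e,\kappa x_e\}$, $\Delta=\sum_e(y_e-y'_e)$ and $D=D(y\|x)$. Then $x,y'\in\cX(d/\kappa,p/2)$, and $D\ge(\log\kappa-1)\Delta=8\Delta$.

We claim that at the point $z=y'+\tau(y-y')$, for $0\le\tau<1$, every edge satisfies
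\begin{equation}\label{eq-heavy}
1+g_{uv}\le8/(1-\tau).
\end{equation}
Let $\Delta_u=\sum_{e\ni u}(y_e-y'_e)$. If $\Delta_u\ge1/2$, then $1+g_{uv}\le1/z_u\le2/(1-\tau)$. Suppose that $\Delta_u<1/2$. By Lemma \ref{lem-couple} and the bound $z_w\ge p/2$, all but at most $12/p$ vertices $w$ have both $\rho_w^{G-u}$ and $\rho_w^{G-u-v}$ within $z_w/2$ of $z_w$. For these vertices $\rho_w^{G-u-v}/\rho_w^{G-u}\ge1/3$. Since $z_{uw}\ge y'_{uw}$ and $y'_{uw}\le\kappa/d$, the second identity in (\ref{eq-cavity}) gives
\[
\frac1{1+g_{uv}}\ge\frac13\Big(z_u+\sum_wy'_{uw}-\frac{12\kappa}{dp}\Big)=\frac13\Big(1-\tau\Delta_u-\frac{12\kappa}{dp}\Big)\ge\frac18.
\]
This proves (\ref{eq-heavy}). Integrating (\ref{eq-grad}) along the segment and applying Theorem \ref{thm-entropy} to $y'$, we obtain
\begin{equation}\label{eq-trunc}
\Gamma(y)\le\Gamma(y')+4\Delta\le\Lambda(y')+D/2+O(\mathcal R).
\end{equation}

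Next we compare $\Lambda(y')$ with $\Lambda(x)$, using Lemma \ref{lem-det} with $\epsilon=60\kappa/(dp)\le1$. If $|x_i-y_i|>\epsilon\min\{x_i,y_i\}$, then the $i$th term of $D$ is at least
\[
\frac{(x_i-y_i)^2}{2\max\{x_i,y_i\}}\ge\frac\epsilon4|x_i-y_i|.
\]
Also $\sum_i|y_i-y'_i|=3\Delta$, and $\delta_i$ is a $2$-Lipschitz function of its second argument. So for the pair $x,y'$ we have $\sum_i\delta_i\le4D/\epsilon+6\Delta\le5D/\epsilon$, and
\[
\Lambda(y')\le\Lambda(x)+\frac{\epsilon\kappa N}d+\frac{6\kappa}{dp}\cdot\frac{5D}\epsilon=\Lambda(x)+O(\mathcal R)+D/2.
\]
With (\ref{eq-trunc}), this proves (\ref{eq-mid}).

Now suppose that $dp<100\kappa$, so that $\mathcal R=\Theta(N/d)$. Put $t=d/(d+100\kappa)$. Then $tx\in\cX(d/t,1-t)$ and $(d/t)(1-t)=100\kappa$, so the case just proved applies to $tx$. Also $\Lambda(tx)=\widetilde\Lambda+O(N/d)$ by (\ref{eq-slope}). Comparing term by term gives $Z(tx)\ge t^{N/2}Z(x)$. Hence
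\[
\Gamma^*(x)\le\Gamma^*(tx)+O(N/d)\le\widetilde\Lambda+O(N/d).
\]
If $G$ is bipartite, then $sx\in\cP$ for $0<s<1$, and $\Gamma(sx)$ is nondecreasing in $s$ by (\ref{eq-grad}) and Lemma \ref{lem-couple}. By upper semicontinuity, $\Gamma(x)\ge\Gamma(tx)\ge\widetilde\Lambda-O(N/d)$. \qed

\proofof{Theorem \ref{thm-main}}
Let $p=1-\alpha$, and take $x_e=\alpha/d$ on every edge. Then $x_u=p$, $F(x)=\frac N2h_d(\alpha)$, and $\widetilde\Lambda$ is the determinant term in the theorem. Put
\[
v=\frac{N\alpha p}{2(1+\alpha)}.
\]
We must show that $\log m_\ell(G)=F(x)+\widetilde\Lambda-\frac12\log(1+2\pi v)+O(\mathcal R+\ell^{-1/2})$. We use the theorem of Heilmann and Lieb \cite{HL} that $\sum_km_k(G)\lambda^k$ has only real roots. Let $C_1$ be a large absolute constant.

Suppose first that $dp\le C_1$. Then $\mathcal R=\Theta(N/d)$ and $\log(1+2\pi v)=O(N/d)$. The matchings of size $\ell$ contribute $m_\ell(G)(\alpha/d)^\ell p^{Np}$ to $Z(x)$, so $\log m_\ell(G)\le F(x)+\Gamma^*(x)$. Lemma \ref{lem-Z} gives the upper bound for every $G$.

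For the lower bound, let $M$ be a random matching attaining $S(x)$. Its expected size is $\ell$, and the sequence $m_k(G)$ is log-concave, so $\E\log m_{|M|}(G)\le\log m_\ell(G)$. The nonnegative integer $\lfloor N/2\rfloor-|M|$ has mean at most $Np/2$, so its entropy is at most $1+\log(1+Np/2)=O(N/d)$. Thus $S(x)\le\log m_\ell(G)+O(N/d)$, and Lemma \ref{lem-Z} applies again.

Now suppose that $dp>C_1$, and put $L(s)=\log\sum_km_k(G)e^{sk}$. Since $x\in\cP$, there is an $s_*$ with $L'(s_*)=\ell$. Define $s_0$ by $de^{s_0}=\alpha/p^2$. The variational principle and the convexity of $L$ give
\[
F(x)+\Gamma(x)\le L(s_*)-\ell s_*\le L(s_0)-\ell s_0=F(x)+\Gamma^*(x).
\]
By Lemma \ref{lem-Z}, all three quantities are $F(x)+\widetilde\Lambda+O(\mathcal R)$.

At activity $e^{s_*}$ the size of the random matching is a sum of independent Bernoulli variables, with integer mean $\ell$ and variance $\sigma^2=L''(s_*)$. For such a sum the mean is a mode, and its probability is $(2\pi\sigma^2)^{-1/2}+O(\sigma^{-2})$ (see \cite{Pit}). Using Chebyshev's inequality when $\sigma$ is bounded, we get
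\[
\log m_\ell(G)=L(s_*)-\ell s_*-\tfrac12\log(1+2\pi\sigma^2)+O\big(1/(1+\sigma)\big).
\]
It remains to prove that $\sigma^2=v(1+O(\delta))$, where $\delta=(dp)^{-1/3}$. This suffices because $\delta=O(\mathcal R)$ and $v^{-1/2}=O(\ell^{-1/2}+(Np)^{-1/2})$.

Define $a(s)\in(0,1)$ by $de^s=a/(1-a)^2$, and let $x(s)$ equal $a(s)/d$ on every edge. Put $L_0(s)=F(x(s))+sNa(s)/2$. Direct calculation gives
\[
L-L_0=\Gamma^*(x(s)),\qquad L_0'=\frac{Na}2,\qquad L_0''=\frac{Na(1-a)}{2(1+a)},\qquad L_0'''=O(L_0'').
\]
For $|s-s_0|\le1/2$ we have $x(s)\in\cN(x)\subseteq\cX(d/(2\alpha),p/2)$. Lemmas \ref{lem-Z} and \ref{lem-det}, applied with these parameters, show that $L-L_0$ varies by $O(\alpha N/d)=O(v\delta^3)$ on this interval. Also $|L'''|\le L''$, as for any sum of independent Bernoulli variables. Taking second and first differences with step $\delta$, we find
\[
L''(s_0)=v(1+O(\delta)),\qquad L'(s_0)=\ell+O(v\delta).
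\]
If $C_1$ is large enough, it follows that $|s_*-s_0|=O(\delta)$, and hence that $\sigma^2=v(1+O(\delta))$. \qed

\section{Counting Perfect Matchings}

\proofof{Theorem \ref{thm-per}}
Let $G$ be the bipartite graph of the nonzero entries of $B$, and let $x$ list those entries. Then $x\in\cX(d,0)$, every $x_u$ is zero, $Z(x)=\per B$ and $\sum_ex_e=n$. Since $\det(I+sX)=\det(I-s^2BB^T)$, the first formula follows from Lemma \ref{lem-Z}.

For the second, take $x_e=1/d$ on the edges of $G$. By (\ref{eq-slope}), we may replace $1-1/d$ by $d/(d+1)$ at a cost of $O(N/d)$ in the logarithm. The spectrum of a bipartite graph is symmetric, so
\[
\det\Big(I+\frac A{d+1}\Big)=\frac{\det\big(I+(dI-A)\big)}{(d+1)^N}=\frac{f(G)}{(d+1)^N}.
\]
The last step is the matrix-tree theorem, applied to $G$ with a new vertex joined to all the others. Finally, $(d+1)^{N/2}=d^{N/2}e^{O(N/d)}$. \qed

\proofof{Corollary \ref{cor-minc}}
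Let $B$ be the biadjacency matrix divided by $d$, and let $t_1,\dots,t_n$ be the eigenvalues of $BB^T$. They lie in $[0,1]$ and have sum $q+r/d$. By Theorem \ref{thm-per}, the logarithm of the number of perfect matchings is
\[
n\log(d/e)+\sum_j\xi(t_j)+O(q),\qquad\xi(t)=-\tfrac12\log\big(1-(1-1/d)^2t\big).
\]
The function $\xi$ is nonnegative and convex, with $\xi(0)=0$. Hence the sum is at most $q\xi(1)+\xi(r/d)$. We have $\xi(1)=\frac12\log d+O(1)$, and both $\xi(r/d)$ and $\xi(r^2/d^2)$ equal $\frac12\log\frac d{d-r}+O(1)$. This gives the upper bound.

For the lower bound, take $q-1$ copies of $K_{d,d}$ together with one further graph. That graph is the complement in $K_{d+r,d+r}$ of the disjoint union of $K_{r,r}$ and an $r$-regular bipartite graph on $2d$ vertices. The resulting graph is $d$-regular. Its eigenvalues $t_j$ include $1$ with multiplicity $q$ and, if $r>0$, also $r^2/d^2$. \qed

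\end{document}
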